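\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{Colored Noise and Memory in Interacting Quantum Gases under Continuous Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The single-particle dynamics of an interacting quantum gas is derived when its center of mass is continuously measured and fed back. In a harmonic trap all reduced density matrices follow exactly from the uncontrolled gas, for any interaction, statistics, and particle number $N$. In anharmonic traps with smooth mean-field interactions they are proved to have expansions to all orders in $1/N$. Up to an error $N^{-2}$, the single particle then obeys a closed equation with colored noise and a memory kernel, both constructed from one-particle dynamics. Classical noise alone is shown to be insufficient in general.
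\end{abstract}

\maketitle

As is known from the work of Kohn and its extensions~\cite{kohn}, the center of mass of a harmonically confined system ignores the forces between the constituents. This makes it a natural handle for control, and it has been cooled by feedback in a Bose--Einstein condensate~\cite{thomas}. Since all atoms share one probe and one control field, such a loop also correlates them.

The consequences for an individual atom were worked out by Ivanov and Wallentowitz for an ideal Bose gas in a harmonic trap~\cite{iw} (see also~\cite{iw2}). They closed the equation of motion with one auxiliary degree of freedom, and for large $N$ they found a particle driven by colored noise. They left open whether correlations can be traded for noise when the particles interact. An anharmonic trap poses a further obstacle, since it couples the center of mass to the internal modes.

In this Letter both restrictions are lifted. For harmonic traps we solve the feedback problem exactly, at any interaction strength and for correlations of every order. For anharmonic traps we prove a complete expansion in $1/N$ and identify its first correction as colored noise together with a retarded self-action. We also determine exactly when, for an ideal condensate, classical noise suffices.

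Monitored interacting gases have been treated by mean-field closures and simulations~\cite{ivanova,szigeti} and by linearized theories~\cite{linear}, without error bounds. Recent rigorous results give the mean-field limit~\cite{chaos} and its Gaussian fluctuations~\cite{kar} when each particle has its own reservoir or detector. For collective dissipation such results are known for spins~\cite{benatti}. Expansions to all orders exist for bounded two-body generators~\cite{pp} and for closed Bose systems~\cite{bpps}, and a non-Markovian $1/N$ correction has been derived for classical particles~\cite{dsr}. These results do not cover the feedback generator, which is two-body, dissipative, and unbounded. We borrow the idea of a hierarchy of centered correlations from Ref.~\cite{pp} and the use of empirical operators from Ref.~\cite{golse}. Representing initial quantum fluctuations by Gaussian variables is familiar from stochastic mean-field theory~\cite{ayik}.

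Consider $N$ identical particles on a line, with $\hbar=m=1$, center of mass $\hat X=N^{-1}\sum_jx_j$, and total momentum $\hat P=\sum_jp_j$. A measurement of $\hat X$ with resolution parameter $\sigma$, fed back as a displacement with gain $\zeta$, leads to~\cite{cm,iw}
\begin{align}
\dot{\hat\varrho}={}&-i[\hat H,\hat\varrho]+i\zeta[\hat P,\hat X\circ\hat\varrho]-\tfrac12D_0[\hat P,[\hat P,\hat\varrho]]\nonumber\\
&-\tfrac12D_1[N\hat X,[N\hat X,\hat\varrho]].\label{master}
\end{align}
Here $A\circ B=(AB+BA)/2$ and
\begin{equation}
D_0=\zeta^2\sigma^2=\frac{\zeta}{2N\omega_*},\qquad
D_1=\frac1{(2N\sigma)^2}=\frac{\zeta\omega_*}{2N},
\end{equation}
with $\omega_*=1/(2N\zeta\sigma^2)$. For trap frequency $\omega_0$, the ratio $\eta=\omega_*/\omega_0$ is the localization parameter of Ref.~\cite{iw}. We keep $N$ fixed. If it fluctuates and $\hat X$ is normalized by $\langle\hat N\rangle$, each number sector obeys Eq.~(\ref{master}) with $\zeta\to\zeta N/\langle\hat N\rangle$ and $\sigma\to\sigma\langle\hat N\rangle/N$.

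We begin with the harmonic trap and allow any interaction that involves only relative coordinates and spins, including contact and hard-core forces. Write $z_j=(x_j,p_j)$ and $\hat Z=(\hat X,\hat P/N)$. The Hilbert space is the product of a center-of-mass factor and an internal factor, on which the $z_j-\hat Z$ and all permutations act. The Hamiltonian is a sum of terms for the two factors~\cite{kohn}, and the feedback acts on the first only. There, Eq.~(\ref{master}) is an Ornstein--Uhlenbeck equation for the Wigner function, so that in the Heisenberg picture
\begin{gather}
e^{i\Lambda\cdot\hat Z}\to\exp\big(i\Lambda\cdot e^{At}\hat Z-\tfrac12\Lambda\cdot\Sigma_t\Lambda\big),\label{ou}\\
A=\begin{pmatrix}-\zeta&1\\-\omega_0^2&0\end{pmatrix},\quad
\Sigma_t=\int_0^t\!ds\,e^{As}\begin{pmatrix}D_0&0\\0&D_1\end{pmatrix}e^{A^Ts}.\nonumber
\end{gather}
Without measurement and feedback, $\Sigma_t$ vanishes and $A$ becomes $A_0=A|_{\zeta=0}$, while the internal factor evolves in the same way.

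Now take $\lambda_j\in\mathbb R^2$ and $\Lambda=\sum_j\lambda_j$. The operator $\exp(i\sum_j\lambda_j\cdot z_j)$ is the product of $e^{i\Lambda\cdot\hat Z}$ and an internal operator. Comparing the two evolutions gives, for every initial state,
\begin{align}
G_t(\lambda)&\equiv\big\langle e^{i\sum_j\lambda_j\cdot z_j}\big\rangle_t\nonumber\\
&=e^{-\Lambda\cdot\Sigma_t\Lambda/2}\big\langle e^{i\sum_j\lambda_j\cdot z_j+i\Lambda\cdot L_t\hat Z}\big\rangle_t^{\rm unc},\label{exact}
\end{align}
where $L_t=e^{At}e^{-A_0t}-1$ and ``unc'' denotes the uncontrolled interacting gas. Keeping only $k$ of the $\lambda_j$ yields the Fourier transform of the $k$-particle Wigner function. In phase space the loop thus displaces the uncontrolled gas rigidly, by a random amount whose dynamics does not involve the interaction.

In a canonical equilibrium state the two factors are uncorrelated, and $\hat Z$ is Gaussian with some covariance matrix $C_Z$. For such an initial state Eq.~(\ref{ou}) gives
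\begin{gather}
G_t(\lambda)=G_0(\lambda)\,e^{-\Lambda\cdot\Delta_t\Lambda/2},\label{gibbs}\\
\Delta_t=e^{At}C_Ze^{A^Tt}+\Sigma_t-C_Z.\nonumber
\end{gather}
One Gaussian factor therefore converts the equilibrium density matrices of any Bose or Fermi gas into the controlled ones. For pure measurement ($\zeta=0$), Eq.~(\ref{exact}) shows that the mean square size grows by exactly $(\Sigma_t)_{11}$ relative to the unobserved gas. The relative spreading studied in Ref.~\cite{ivanova} thus depends on the interaction only through the size of the unobserved cloud.

We turn to traps in which this separation fails. Let
\begin{equation}
\hat H=\sum_jh_{0,j}+\frac1N\sum_{i<j}w(x_i-x_j),
\end{equation}
with $h_0=(p^2+\omega_0^2x^2)/2+V_1(x)$ and $\omega_0\ge0$. The potential $V_1$ is smooth and bounded with all its derivatives, but need not be small. Lattices, double wells, and Gaussian traps are included. The interaction $w(x)=\int_0^\infty dk\,v(k)\cos kx$ is a real Schwartz function. The initial state is $\gamma_0^{\otimes N}$, where $\gamma_0$ has a Schwartz kernel; a pure $\gamma_0$ describes a condensate. The parameters $\zeta,\omega_*>0$ are held fixed as $N$ grows.

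Feedback and interaction are treated together as channels $\mu$, each of which reads an observable $f_\mu$ and acts through a generator $g_\mu$:
\begin{equation}
\begin{gathered}
(f_0,g_0)=(-\zeta x,p),\qquad(f_1,g_1)=(0,x),\\
(v(k)\cos kx,\cos kx),\qquad(v(k)\sin kx,\sin kx).
\end{gathered}
\end{equation}
Sums over $\mu$ include the integral over $k$, and $D_\mu=0$ for the interaction channels. We write $\nabla_\mu a=i[g_\mu,a]$.

Observables are taken from the following class. Let $\mathcal B$ be the algebra of bounded operators $b$ whose iterated commutators with $x$ and $p$ are all bounded~\cite{beals}. Let $\|b\|_r$ be the largest operator norm among $b$ and these commutators up to order $r$. The class $\mathcal S$ consists of all $a=\kappa_1x+\kappa_2p+b$, with $\|a\|_r=|\kappa_1|+|\kappa_2|+\|b\|_r$. It contains every $e^{i\lambda\cdot z}$ and hence determines the state. For $a,a'\in\mathcal S$ and $b\in\mathcal B$, the Leibniz rule gives $[a,a']\in\mathcal B$ and
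\begin{equation}
\begin{aligned}
\|[a,a']\|_r&\le C\|a\|_{r+1}\|a'\|_{r+1},\\
\|[b,a]\|_r&\le C\|b\|_{r+1}\|a\|_r.
\end{aligned}\label{comm}
\end{equation}
Throughout, $0\le s\le t\le T$ with $T$ arbitrary but fixed, and $C$ is independent of $N$. All channel sums below converge because $\sum_\mu\|f_\mu\|_r\|g_\mu\|_r<\infty$ for every $r$.

The reference dynamics is the Hartree equation
\begin{equation}
\dot\gamma_t=-i[h[\gamma_t],\gamma_t],\quad h[\gamma]=h_0+\sum_\mu\tr(f_\mu\gamma)g_\mu.\label{hartree}
\end{equation}
Let $U_{t,s}$ be its unitary propagator, $\mathcal U_{t,s}\gamma=U_{t,s}\gamma U_{t,s}^\dagger$, and $a(t,s)=U_{t,s}^\dagger aU_{t,s}$. Then
\begin{equation}
\|a(t,s)\|_r\le C\|a\|_r.\label{flow}
\end{equation}
Indeed, the part of $h[\gamma_t]$ that is polynomial in $x,p$ transforms $x,p$ affinely and so obeys this bound. The remainder lies in $\mathcal B$, and by the second inequality in (\ref{comm}) its Dyson series converges in each norm. The response function
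\begin{equation}
\chi_{\mu\nu}(t,s)=\tr[\gamma_s\nabla_\nu f_\mu(t,s)]
\end{equation}
is therefore bounded by $C\|f_\mu\|_1\|g_\nu\|_1$. By Duhamel's formula, a kernel with the same bound controls the Picard iteration for the coefficients $\tr(f_\mu\gamma_t)$, so Eq.~(\ref{hartree}) has a unique solution on $[0,T]$.

From these one-particle quantities we build a classical noise. Let $\xi_0,\xi_1$ be independent Wiener processes. Let $\Phi(a)$ be a centered Gaussian variable, independent of them and linear in $a$, with covariance $N^{-1}\cov_{\gamma_0}(a,a')$. Here $\cov_\gamma(a,a')=\tr(\gamma\,a\circ a')-\tr(\gamma a)\tr(\gamma a')$. The noise is the solution of
\begin{align}
\Xi_\mu(t)={}&\sqrt{D_\mu}\,\dot\xi_\mu(t)+\Phi(f_\mu(t,0))\nonumber\\
&+\sum_\nu\int_0^t\!ds\,\chi_{\mu\nu}(t,s)\,\Xi_\nu(s).\label{noise}
\end{align}
Its correlation function for $s<t$ and the resolvent of this Volterra equation are
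\begin{equation}
K_{\mu\nu}(t,s)=\overline{\Xi_\mu(t)\Xi_\nu(s)},\quad R=1+\chi+\chi\chi+\cdots.
\end{equation}
The unit term of $R$ is $\delta_{\mu\nu}\delta(t-s)$ and counts with full weight at the end of an integration range. We also need dressed observables. For given $a$ and $t$, put $c^0_\nu(s)=\tr[\gamma_s\nabla_\nu a(t,s)]$, $c=c^0R$, and
\begin{equation}
\tilde a_s=a(t,s)+\sum_\mu\int_s^t\!du\,c_\mu(u)f_\mu(u,s).\label{dressed}
\end{equation}
Since $c=c^0+c\chi$, we have $c_\mu(s)=\tr(\gamma_s\nabla_\mu\tilde a_s)$. Moreover, $\tilde a_t=a$, and $\|\tilde a_s\|_r\le C\|a\|_r$ for $r\ge1$.

The results can now be stated. Let $\hat a=N^{-1}\sum_ja_j$ and $\delta a=\hat a-\tr(a\gamma_t)$, and let $\rho_t$ be the exact single-particle density matrix, normalized to one. An error $O(N^{-j})$ means at most $CN^{-j}$ times the product of the norms $\|\cdot\|_r$ of the observables involved, for some $r$ independent of $N$.

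(i) \emph{For $a_1,\dots,a_n\in\mathcal S$, the moment $m_n=\langle\delta a_1\cdots\delta a_n\rangle_t$ is $O(N^{-\lceil n/2\rceil})$ and has an asymptotic expansion to all orders in $1/N$. The coefficients are iterated integrals of one-particle quantities. Every $k$-particle density matrix, tested on products of operators from $\mathcal B$, has such an expansion too.}

(ii) \emph{Tested on any $a\in\mathcal S$, the single particle obeys}
\begin{equation}
\dot\rho_t=-i[h[\rho_t],\rho_t]+\mathcal C_t+O(N^{-2}),\label{closed}
\end{equation}
\emph{where, with $\bar f_\nu=\tr(f_\nu\gamma_s)$,}
\begin{align}
\mathcal C_t={}&-\tfrac12\sum_\mu D_\mu[g_\mu,[g_\mu,\gamma_t]]\label{coll}\\
&-\sum_{\mu\nu}\int_0^t\!ds\,K_{\mu\nu}(t,s)\big[g_\mu,\mathcal U_{t,s}[g_\nu,\gamma_s]\big]\nonumber\\
&-\frac iN\sum_{\mu\nu}\int_0^t\!ds\,R_{\mu\nu}(t,s)\big[g_\mu,\mathcal U_{t,s}\big((f_\nu-\bar f_\nu)\circ\gamma_s\big)\big].\nonumber
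\end{align}
\emph{Its state is given by}
\begin{equation}
\tr(a\rho_t)=\tr(a\gamma_t)+\int_0^t\!ds\,\tr(\tilde a_s\mathcal C_s)+O(N^{-2}).\label{solution}
\end{equation}

To prove this, note first that for fixed $N$ the kernel of $\hat\varrho_t$ remains a Schwartz function. The quadratic part of Eq.~(\ref{master}) acts on the Wigner function by a linear substitution and a Gaussian convolution. The rest is a commutator with a smooth bounded potential. Both are bounded in each norm $\sum\|\pi\hat\varrho\pi'\|_{\rm HS}$, where the sum runs over monomials $\pi,\pi'$ in the $x_j,p_j$ up to a given total degree. Hence the Dyson series converges in all these norms, which justifies the manipulations with unbounded operators below. By linearity we may take all observables Hermitian.

Let $\mathcal L$ be the Heisenberg generator of Eq.~(\ref{master}). From $[\hat a,\hat b]=N^{-1}\widehat{[a,b]}$ one finds
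\begin{equation}
\mathcal L\hat a=\widehat{i[h_0,a]}+\sum_\mu\Big(\hat f_\mu\circ\widehat{\nabla_\mu a}+\tfrac12D_\mu\widehat{\nabla_\mu^2a}\Big).\label{gen}
\end{equation}
The derivations $d_\mu=i[N\hat g_\mu,\cdot\,]$ satisfy $d_\mu\hat a=\widehat{\nabla_\mu a}$. Expanding the commutators in Eq.~(\ref{master}) gives the product rule
\begin{gather}
\mathcal L(BB')=(\mathcal LB)B'+B\mathcal LB'+\sum_{\mu,\nu=0}^1Q_{\mu\nu}\,d_\mu B\,d_\nu B',\nonumber\\
Q=\begin{pmatrix}D_0&-i\zeta/2N\\i\zeta/2N&D_1\end{pmatrix}.\label{product}
\end{gather}
For a longer product there is one $Q$ term for each pair of factors. The matrix $NQ$ does not depend on $N$.

The central step is an a priori bound on the fluctuations. Fix $n$, put $r=2n+1$ and $\epsilon=N^{-1/2}$, and define
\begin{equation}
M(t)=\epsilon+\sup_{s\le t}\ \sup_{a=a^\dagger,\ \|a\|_r\le1}\big\langle(\delta a)^{2n}\big\rangle_s^{1/2n},
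\end{equation}
which is finite for each $N$. Consider a product, in any order, of $j\le2n$ factors $\delta a_i$ with $\|a_i\|_r\le C$ and at most two factors $\hat b$ with $b\in\mathcal B$ and $\|b\|_j\le C$. We claim that its expectation is at most $CM^j$ in modulus.

Interchanging a factor $\delta a$ with a neighbor replaces the pair by $\epsilon^2$ times one bounded factor. By (\ref{comm}) the resulting error is a product of the admitted type, with one or two fewer $\delta$'s, and $\epsilon^2\le\min(M,M^2)$ compensates for them. The claim is trivial for $j=0$. Let $j$ be even and assume it for up to $j-2$ factors.

A product of $j$ $\delta$'s alone equals its symmetrization up to such errors. By polarization, the symmetrization is a linear combination of the powers $(\sum_i\pm\delta a_i)^j$, whose expectations are at most $CM^j$ by Jensen's inequality. For a general product, first with $j-1$ and then with $j$ $\delta$'s, move the bounded factors to a place with at most $j/2$ $\delta$'s on either side. Then use $\|\hat b\|\le\|b\|$ and
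\[
|\langle F^\dagger BF'\rangle|\le\|B\|\langle F^\dagger F\rangle^{1/2}\langle F'^\dagger F'\rangle^{1/2}.
\]
The right side contains only products that are already bounded, and the claim follows.

Now let $\|a\|_r\le1$ and let $F_s$ be the fluctuation of $a(t,s)$ at time $s$. The Hartree terms in Eq.~(\ref{gen}) cancel against the $s$ derivative, leaving
\[
(\partial_s+\mathcal L)F_s=\sum_\mu\Big(\delta f_\mu\circ\widehat{\nabla_\mu a(t,s)}+\tfrac12D_\mu\widehat{\nabla^2_\mu a(t,s)}\Big).
\]
By Eq.~(\ref{product}), $d\langle F_s^{2n}\rangle_s/ds$ consists of products with $2n$, $2n-1$, or $2n-2$ $\delta$'s, the last two kinds carrying a prefactor $O(\epsilon^2)$. By (\ref{comm}), (\ref{flow}), and the claim, it is at most $CM(s)^{2n}$.

Initially $F_0$ is an average of $N$ independent centered variables, so $\langle F_0^{2n}\rangle_0\le C\epsilon^{2n}$. Thus
\begin{equation}
M(t)^{2n}\le C\epsilon^{2n}+C\int_0^t\!ds\,M(s)^{2n},
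\end{equation}
and Gronwall's lemma gives $M\le C\epsilon$. Since $n$ was arbitrary, $m_l=O(N^{-l/2})$ for every $l$.

To obtain the expansion, let $B_s$ be the fluctuation of the dressed observable $\tilde a_s$ at time $s$. Equation~(\ref{dressed}) implies $\partial_s\tilde a_s=-i[h[\gamma_s],\tilde a_s]-\sum_\mu c_\mu f_\mu$. The extra term removes the part linear in $\delta f_\mu$:
\begin{equation}
(\partial_s+\mathcal L)B_s=\sum_\mu\Big(\delta f_\mu\circ\delta(\nabla_\mu\tilde a_s)+\tfrac12D_\mu\widehat{\nabla_\mu^2\tilde a_s}\Big).\label{key}
\end{equation}
Apply Eqs.~(\ref{product}) and (\ref{key}) to a product of $l$ such factors, and write each remaining $\hat b$ as $\tr(b\gamma_s)+\delta b$. With $m_0=1$ and moments of negative order omitted, the result has the structure
\[
m_l(t)=m_l(0)+\int_0^t\!ds\Big[m_{l+1}+\frac{m_l+m_{l-1}+m_{l-2}}N\Big].
\]
Each symbol on the right stands for a sum of moments whose coefficients and arguments are independent of $N$. The norms of these arguments are controlled by (\ref{comm}) and the bound on $\tilde a_s$.

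Give a term $N^{-j}m_l$ the weight $2j+l$. Substituting the equation into itself never lowers the weight, and leaves it unchanged only when $l$ decreases. After finitely many substitutions, all unknown moments therefore carry any prescribed weight, and the a priori bound makes them correspondingly small. The other terms contain only $m_0$ or initial moments, which are polynomials in $1/N$. This gives the expansion. Since only integer powers occur and $m_n=O(N^{-n/2})$, it begins at order $N^{-\lceil n/2\rceil}$ or later.

Finally, $\langle\hat b_1\cdots\hat b_k\rangle$ equals $\prod_{i<k}(1-i/N)$ times the $k$-particle expectation of $b_1\otimes\cdots\otimes b_k$, plus terms with fewer particles that involve products of the $b_i$. Induction on $k$ completes the proof of (i).

For (ii), take $l=2$ and symmetrize. By (i), the terms $m_3$, $m_2/N$, and $m_1/N$ are $O(N^{-2})$. The antisymmetric part of $Q$ cancels in what remains, so that
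\begin{gather}
\langle\delta a\circ\delta a'\rangle_t=\overline{Y_t(a)Y_t(a')}+O(N^{-2}),\label{pair}\\
Y_t(a)=\Phi(\tilde a_0)+\sum_\mu\int_0^tc_\mu(s)\sqrt{D_\mu}\,d\xi_\mu(s).\nonumber
\end{gather}
Inserting Eq.~(\ref{dressed}), $c=c^0R$, and the solution of Eq.~(\ref{noise}) turns the last expression into
\[
Y_t(a)=\Phi(a(t,0))+\sum_\nu\int_0^t\!ds\,c^0_\nu(s)\,\Xi_\nu(s).
\]
In particular, $Y_t(f_\mu)=\Xi_\mu(t)-\sqrt{D_\mu}\,\dot\xi_\mu(t)$. We multiply these two formulas and use that $\xi_\mu$ and $\Phi$ are independent and that $\gamma_s$ evolves unitarily:
\begin{align}
\overline{Y_t(f_\mu)Y_t(b)}=\sum_\nu\int_0^t\!ds\Big\{&K_{\mu\nu}(t,s)\tr[\gamma_s\nabla_\nu b(t,s)]\nonumber\\
+\frac1N&R_{\mu\nu}(t,s)\cov_{\gamma_s}\!\big(f_\nu,b(t,s)\big)\Big\}.\nonumber
\end{align}
With $b=\nabla_\mu a$, cyclicity of the trace shows that
\[
\tr(a\mathcal C_t)=\sum_\mu\Big[\overline{Y_t(f_\mu)Y_t(\nabla_\mu a)}+\tfrac12D_\mu\tr(\gamma_t\nabla_\mu^2a)\Big].
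\]
The expectation of Eq.~(\ref{gen}), together with Eq.~(\ref{pair}) and $m_1=O(N^{-1})$, now gives Eq.~(\ref{closed}). Integrating the expectation of Eq.~(\ref{key}), with $\langle B_0\rangle_0=0$, gives Eq.~(\ref{solution}). This proves (ii). The error $N^{-2}$ cannot be improved in general, as is seen by expanding Eq.~(\ref{gibbs}) for an ideal condensate.

Equation~(\ref{coll}) has a direct interpretation. Its first two terms are what the random Hamiltonian $\sum_\mu g_\mu\Xi_\mu(t)$ produces in second order. The particle experiences a random velocity $\Xi_0$, a random force $-\Xi_1$, and a random potential due to the density fluctuations of the cloud. The third term is the retarded action of the particle on itself, transmitted by the loop and by the other particles. It has the form of the friction term in quantum Brownian motion~\cite{cl}.

The color of the noise can be found explicitly when $\gamma$ is stationary and $\tr(x\gamma)=0$. Let $\tilde x_\tau$ be $x$ evolved over a time $\tau$ and dressed by the interaction channels only. Then $\Pi(\tau)=-\tr(\gamma\nabla_1\tilde x_\tau)$ is the response of the uncontrolled cloud's position to a uniform force. The interaction channels commute with $x$, and $[h[\gamma],\gamma]=0$, so the Jacobi identity gives $\tr(\gamma\nabla_0\tilde x_\tau)=\dot\Pi(\tau)$.

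We eliminate the interaction channels from Eq.~(\ref{noise}) and transform with $\int_0^\infty d\tau\,e^{iz\tau}$. The part of $\Xi_0$ that is driven by the detector obeys
\begin{equation}
[1-i\zeta z\Pi(z)]\,\Xi_0=\sqrt{D_0}\,\dot\xi_0+\zeta\Pi(z)\sqrt{D_1}\,\dot\xi_1.
\end{equation}

Suppose that $\Pi(z)=\sum_ls_l/(\omega_l^2-z^2)$, with discrete frequencies $\omega_l>0$ and summable weights $s_l>0$. This holds, for example, for an ideal condensate in the ground state of any of our traps with $\omega_0>0$. Then $\operatorname{Re}(-iz\Pi)\ge0$ in the upper half plane, and both transfer functions are bounded there. The detector-driven noise therefore becomes stationary, with spectrum $D_0S(\omega)$, where
\begin{equation}
S(\omega)=\frac{1+\zeta^2\omega_*^2\,\Pi(\omega)^2}{1+\zeta^2\omega^2\,\Pi(\omega)^2}.\label{spectrum}
\end{equation}
For $\Pi=1/(\omega_0^2-\omega^2)$ this is the spectrum of Ref.~\cite{iw}. The noise reduction found there, a form of in-loop squashing~\cite{squash}, turns out to have a universal threshold. Apart from the zeros of $\Pi$, one has $S<1$ exactly for $|\omega|>\omega_*$, whatever the trap and the interaction. At each collective resonance, $S(\omega_l)=\omega_*^2/\omega_l^2$.

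The same elimination gives $R_{00}=1/(1-i\zeta z\Pi)$, which vanishes at every resonance. The large-$N$ step of Ref.~\cite{iw} keeps only the instantaneous part of this kernel. At fixed $\eta$, however, the retarded part is of the same order $1/N$ as the noise. Without it each particle would be damped at the rate $\zeta/2N$, whereas Eq.~(\ref{exact}) leaves the relative motion untouched. The Fokker--Planck equation of Ref.~\cite{iw} precedes that step and is not affected.

It remains to decide whether classical noise could do the whole job. Take $N\ge2$ ideal bosons in the ground state of a harmonic trap. In units in which $C_Z$ is the unit matrix, the limit $t\to\infty$ of Eq.~(\ref{gibbs}) is found from the Lyapunov equation for $A$:
\begin{equation}
\Delta_\infty=\begin{pmatrix}\theta&\alpha\eta\\\alpha\eta&\theta+2\alpha^2\eta\end{pmatrix},\quad
\theta=\frac{(\eta-1)^2}{2\eta},
\end{equation}
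with $\alpha=\zeta/2\omega_0$. Its trace is positive and its determinant is $\theta^2-\alpha^2(2\eta-1)$. Hence $\Delta_\infty\ge0$ if and only if
\begin{equation}
\omega_0^2(\eta-1)^4\ge\zeta^2\eta^2(2\eta-1).\label{classical}
\end{equation}
In this case the stationary state is a Gaussian mixture of rigidly displaced condensates.

Otherwise there is a quadrature $q=\lambda\cdot z$ for which two particles have the negative covariance $\lambda\cdot\Delta_\infty\lambda$. If the particles were independent and identically distributed for each realization of some noise, this covariance would be the variance of their conditional mean and could not be negative. This is the argument familiar from spin squeezing~\cite{spin}. Condition~(\ref{classical}) is thus necessary and sufficient for a description by independent particles in a common classical noise. It fails for every $\zeta>0$ at $\eta=1$, the value that best localizes the center of mass.

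In summary, the feedback problem for a harmonically trapped gas has been reduced exactly to the uncontrolled one, for all interactions and all orders of correlation. In anharmonic traps the correlations of an interacting gas have been mapped onto colored noise and a memory kernel, with a proven error $N^{-2}$ and a recursion for all further corrections. The question raised in Ref.~\cite{iw} therefore has a positive answer for these systems, provided that the noise is accompanied by the retarded self-action.

The anharmonic result is limited to smooth mean-field interactions and to time intervals that do not grow with $N$. At times of order $N$ the term $\mathcal C_t$ may accumulate to a finite effect. Whether the gas then follows a kinetic equation of Lenard--Balescu type, screened by the feedback loop, remains open.

\end{document}
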